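\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp energy decay]{Sharp energy decay for the wave equation with $p$-Laplacian damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with the damping $-\Delta_p u_t$, $p>2$, in a bounded domain. For initial displacements in $W_0^{1,p}$ only a logarithmic decay rate of the energy was known. We prove that the decay is algebraic for every $p>2$, that it has the optimal order $t^{-2/(p-2)}$ for $p\geq 3.07$, and that this order fails for $p<3$. For $p\geq 3.07$ we also find all finite energy data for which this order holds: they are those whose initial gradient lies in weak $L^{2p/(p-1)}$.
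\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay of the energy for the equation
\begin{equation}\label{eq}
u_{tt}-\Delta u-\operatorname{div}\left(|\nabla u_t|^{p-2}\nabla u_t\right)=f(u),\qquad (t,x)\in(0,\infty)\times\Omega,
\end{equation}
under the conditions
\begin{equation}\label{data}
u|_{\partial\Omega}=0,\qquad u(0)=u_0\in H_0^1(\Omega),\qquad u_t(0)=u_1\in L^2(\Omega).
\end{equation}
Here $p>2$, $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain, $n\geq1$, and the source, which may vanish, satisfies
\begin{equation}\label{f}
f\in C(\mathbb R),\qquad \lim_{s\to0}\frac{f(s)}{s}=0,\qquad |f(s)|\leq C(1+|s|^{q-1})
\end{equation}
for some $q>2$ with $(n-2)q\leq 2n$. With $F(s)=\int_0^sf(\tau)\,d\tau$, the energy is
\[
E(t)=\frac12\|u_t(t)\|_2^2+\frac12\|\nabla u(t)\|_2^2-\int_\Omega F(u(t))\,dx .
\]
We consider global solutions for which there is $\kappa\in[0,1)$ such that
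\begin{equation}\label{well}
\max\left\{\int_\Omega f(u(t))u(t)\,dx,\ 2\int_\Omega F(u(t))\,dx\right\}\leq\kappa\|\nabla u(t)\|_2^2,\qquad t\geq0 .
\end{equation}
This is automatic if $f(s)s\leq0$, in particular if $f=0$. For $f(s)=|s|^{q-2}s$ it holds for all data in the potential well (see Remark \ref{rem:well}).

Algebraic decay is classical when the energy controls the norm in which the dissipation is measured. For the frictional damping $|u_t|^{p-2}u_t$ this means $(n-2)p\leq2n$, and then $E(t)=O(t^{-2/(p-2)})$, as for a single oscillator; see Nakao \cite{N} and Haraux and Zuazua \cite{HZ}.

Equation \eqref{eq} lies outside this theory for every $p>2$ and in every dimension, since $H_0^1(\Omega)\not\subset W_0^{1,p}(\Omega)$. It was studied by Rammaha, Toundykov and Wilstein \cite{RTW}, who obtained, for $u_0\in W_0^{1,p}(\Omega)$, the estimate
\begin{equation}\label{log}
E(t)\leq C(1+\log t)^{-(p-1)},\qquad t\geq1 .
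\end{equation}
Haraux and Tebou \cite{HT} met the same obstacle for frictional damping with $(n-2)p>2n$. They proved algebraic decay of strong solutions when $(n-4)p\leq2n$, but again a logarithmic rate for weak solutions with $u_0\in H_0^1(\Omega)\cap L^p(\Omega)$. As far as we know, it has remained open whether these logarithms can be replaced by any negative power of $t$.

We make two contributions. $(i)$ We replace both logarithms by powers for all $p>2$, and we reach the classical exponent $2/(p-2)$ for $p\geq3.07$. $(ii)$ For \eqref{eq} we give a necessary and sufficient condition on the data for a prescribed rate of decay.

The difficulty is that the multiplier $u$ produces the term $\int_\Omega|\nabla u_t|^{p-2}\nabla u_t\cdot\nabla u\,dx$. The energy equality gives only $\|\nabla u(t)\|_p=O(t^{1-1/p})$, and this bound leads to \eqref{log}. We do not estimate the term at a fixed time. We integrate it against a power of $t$ and compare the result with the weighted dissipation by an inequality of Hardy type. The two quantities have the same order, so the outcome depends on the constant. The constant in the usual Hardy inequality \cite{HLP} gives the classical exponent for $p>4$. Only a one-sided bound is needed, however, and we show that it holds with a much smaller constant. To admit rough data, we replace $u_0$ in the multiplier by a Lipschitz truncation \cite{AF} whose level grows with time.

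Multipliers with time weights are standard in this subject; see Martinez \cite{M}. The idea of bounding a growing strong norm by the accumulated decrements of a weaker one appears in the analysis of the greedy algorithm by DeVore and Temlyakov \cite{DT}. Our use of a $K$-functional, and the dyadic proof of necessity, follow the pattern of the direct and inverse theorems of approximation theory \cite{DL}.

To state the results, set
\begin{equation}\label{gp}
m_p=\max_{s\geq0}\,(s-s^{p-1})=(p-2)(p-1)^{-\frac{p-1}{p-2}},\qquad
\gamma_p=\frac{2(p-1)}{2+p\,m_p^2}.
\end{equation}
We consider exponents $\alpha$ with
\begin{equation}\label{alpha}
0<\alpha\leq\frac{2}{p-2},\qquad \alpha<\gamma_p .
\end{equation}
For $p\geq3.07$ the second condition follows from the first (see Remark \ref{rem:num}). A \emph{rate of index $\alpha$} is a nonincreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $t^\alpha\omega(t)$ is nondecreasing. Finally, let
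\[
\mathcal T(t)=\int_{\{|\nabla u_0|>t^\nu\}}|\nabla u_0|^2\,dx,\qquad \nu=\frac{p-1}{p-2}.
\]

\begin{theorem}\label{main}
Assume \eqref{f}, and let $u$ be a weak solution of \eqref{eq}--\eqref{data} satisfying \eqref{well}. Let $\alpha$ satisfy \eqref{alpha} and let $\omega$ be a rate of index $\alpha$. Then, as $t\to\infty$,
\[
E(t)=O(\omega(t))\quad\text{if and only if}\quad \mathcal T(t)=O(\omega(t)),
\]
and $\mathcal T(t)\asymp\omega(t)$ implies $E(t)\asymp\omega(t)$. In particular:

$(a)$ $E(t)=O(t^{-\alpha})$ if and only if $\nabla u_0\in L^{r,\infty}(\Omega)$, where $r=2+\alpha\frac{p-2}{p-1}$. This is the case for every $u_0\in W_0^{1,p}(\Omega)$.

$(b)$ For $p\geq3.07$, $E(t)=O(t^{-2/(p-2)})$ if and only if $\nabla u_0\in L^{\frac{2p}{p-1},\infty}(\Omega)$.
\end{theorem}

\begin{theorem}\label{opt}
Let $f=0$, let $\partial\Omega$ be of class $C^2$, and let $\mathcal E(t)$ be the supremum of $E(t)$ over all $u_0\in W_0^{1,p}(\Omega)$, $u_1\in L^2(\Omega)$ with $\|\nabla u_0\|_p+\|u_1\|_2\leq1$. If $\alpha$ satisfies \eqref{alpha}, then for all large $t$
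\[
c\,t^{-\min\left\{\frac2{p-2},\,p-1\right\}}\leq\mathcal E(t)\leq C\,t^{-\alpha}.
\]
Hence $\mathcal E(t)\asymp t^{-2/(p-2)}$ for $p\geq3.07$. Moreover, there is $u_0\in W_0^{1,p}(\Omega)$ such that the solution with data $(u_0,0)$ satisfies $\limsup_{t\to\infty}t^\beta E(t)=\infty$ for all $\beta>p-1$. If $p<3$, its energy is therefore not $O(t^{-2/(p-2)})$.
\end{theorem}

We do not determine the best exponent for $W_0^{1,p}$ data throughout the range $2<p<3.07$. For $2<p\leq3$ the theorems place it between $\frac{32}{35}(p-1)$ and $p-1$.

Section 2 contains the definitions, the Hardy inequalities and the truncation lemma. In Section 3 we prove a decay estimate for an abstract equation and apply it to frictional damping, with no upper restriction on its growth. Theorems \ref{main} and \ref{opt} are proved in Section 4.

\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $L^{r,\infty}(\Omega)$ for the weak Lebesgue space, and $p'=p/(p-1)$. The letters $c$, $C$ denote positive constants, and $a\asymp b$ means $cb\leq a\leq Cb$ for large $t$. A rate of index $\alpha$ satisfies
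\begin{equation}\label{doub}
\omega(\theta t)\leq\theta^{-\alpha}\omega(t),\qquad 0<\theta\leq1,\quad t>0 .
\end{equation}
A bounded function which is $O(\omega)$ at infinity is bounded by $C\omega$ on all of $(0,\infty)$.

\begin{definition}
A weak solution of \eqref{eq}--\eqref{data} is a function
\[
u\in C([0,\infty);H_0^1(\Omega))\cap C^1([0,\infty);L^2(\Omega)),\qquad u_t\in L^p_{loc}([0,\infty);W_0^{1,p}(\Omega)),
\]
which takes the initial values and satisfies \eqref{eq} in the sense of distributions.
\end{definition}

For such a function $u_{tt}\in L^{p'}_{loc}([0,\infty);W^{-1,p'}(\Omega))$, so that $u_t$ is an admissible test function (see \cite[Chapter 2]{L}). Hence
\begin{equation}\label{en}
E(t)+\int_s^t\|\nabla u_t\|_p^p\,d\tau=E(s),\qquad 0\leq s\leq t .
\end{equation}
We refer to \cite{RTW} for the existence theory with a source. Below we need existence only for $f=0$, where the theory of monotone operators gives a weak solution for all data \eqref{data}; see \cite{L,RTW}. In that case the inequality $(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)\geq2^{2-p}|\xi-\eta|^p$ shows that the difference $z$ of two solutions satisfies
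\begin{equation}\label{diff}
\|z_t(t)\|_2^2+\|\nabla z(t)\|_2^2+2^{3-p}\int_0^t\|\nabla z_t\|_p^p\,d\tau\leq\|z_t(0)\|_2^2+\|\nabla z(0)\|_2^2 .
\end{equation}

\begin{remark}\label{rem:well}
Let $f(s)=|s|^{q-2}s$, let $S$ be the best constant in $\|w\|_q\leq S\|\nabla w\|_2$ on $H_0^1(\Omega)$, and let $\rho=S^{-q/(q-2)}$. The potential well of \cite{PS} consists of the data with $\|u_0\|_q^q\leq\|\nabla u_0\|_2^2$ and $E(0)<d:=(\frac12-\frac1q)\rho^2$. For these data $\|\nabla u_0\|_2<\rho$. The function $\frac12x^2-\frac1qS^qx^q$ increases on $[0,\rho]$ to the value $d$, and its value at $x=\|\nabla u(t)\|_2$ is at most $E(0)$. By continuity, $\|\nabla u(t)\|_2\leq\rho_1$ for some $\rho_1<\rho$ and all $t$. So \eqref{well} holds with $\kappa=(\rho_1/\rho)^{q-2}$.
\end{remark}

\begin{remark}\label{rem:num}
We always have $\gamma_p<p-1$, and $\gamma_p>2/(p-2)$ is equivalent to $p-m_p^2>3$. For $0<s\leq1$,
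\[
0\leq\frac{\partial}{\partial p}(s-s^{p-1})=s^{p-1}\log\frac1s\leq\frac1{e(p-1)} .
\]
Hence $0\leq dm_p/dp\leq1/(e(p-1))$ and, since $m_p<1$, the function $p-m_p^2$ is increasing. From $m_3=\frac14$ we get $m_{3.07}\leq\frac14+\frac{0.07}{2e}<0.263$, and $0.263^2<0.07$. Thus $\gamma_p>2/(p-2)$ for $p\geq3.07$. For $p\leq3$ we have $p\,m_p^2\leq\frac3{16}$, so $\gamma_p\geq\frac{32}{35}(p-1)$.
\end{remark}

Now let $X$ be a separable reflexive Banach space, and let $\Psi:X\to[0,\infty]$ be convex, even and lower semicontinuous, with
\begin{equation}\label{psi}
\Psi(0)=0,\qquad \Psi(\theta w)\leq\theta^p\Psi(w)\quad\text{for }w\in X,\ 0<\theta\leq1 .
\end{equation}
If $\zeta\in X^*$ belongs to the subdifferential $\partial\Psi(v)$, then, $\Psi$ being even,
\begin{equation}\label{sub}
|\langle\zeta,w\rangle|\leq\langle\zeta,v\rangle-\Psi(v)+\Psi(w),\qquad w\in X .
\end{equation}
In particular $\langle\zeta,v\rangle\geq\Psi(v)\geq0$.

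\begin{definition}
A number $\mu>0$ is a \emph{Hardy constant} for $\Psi$ if the following holds. Let $0<\gamma<p-1$, $T>1$, $v\in L^p(1,T;X)$ and $\zeta\in L^{p'}(1,T;X^*)$, with $\zeta(t)\in\partial\Psi(v(t))$ a.e. Then $y(t)=\int_1^tv(s)\,ds$ satisfies
\begin{equation}\label{hardy}
-\int_1^Tt^{\gamma-1}\langle\zeta,y\rangle\,dt\leq\frac{\mu}{\delta}\int_1^Tt^\gamma\langle\zeta,v\rangle\,dt,\qquad \delta=1-\frac{\gamma+1}{p}.
\end{equation}
\end{definition}

\begin{lemma}\label{H1}
The number $\mu=1$ is a Hardy constant for every such $\Psi$.
\end{lemma}

\begin{proof}
Extend $v$ and $y$ by zero to $(0,1)$, and put $a=1-\delta=(\gamma+1)/p$. Then
\[
\eta(t):=\frac{\delta y(t)}{t}=\int_0^1\theta^av(\theta t)\,\delta\theta^{-a}\,d\theta ,
\]
and $\delta\theta^{-a}d\theta$ is a probability measure on $(0,1)$. By Jensen's inequality, \eqref{psi} and the substitution $s=\theta t$,
\[
\int_0^Tt^\gamma\Psi(\eta)\,dt\leq\int_0^1\left(\int_0^Tt^\gamma\theta^{\gamma+1}\Psi(v(\theta t))\,dt\right)\delta\theta^{-a}\,d\theta\leq\int_0^Ts^\gamma\Psi(v)\,ds .
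\]
The last integral is finite because $\Psi(v)\leq\langle\zeta,v\rangle$. It remains to take $w=\eta(t)$ in \eqref{sub}, multiply by $t^\gamma$ and integrate.
\end{proof}

For a pure power we can use the sign in \eqref{hardy}, by means of the next inequality.

\begin{lemma}\label{point}
Let $\lambda=m_p^{2-p}$. Then for all $\xi,\eta\in\mathbb R^k$
\[
-|\xi|^{p-2}\xi\cdot\eta+\lambda|\eta|^{p-2}\eta\cdot(\xi-\eta)\leq m_p^2|\xi|^p .
\]
\end{lemma}

\begin{proof}
The case $\xi=0$ is clear, so by homogeneity we may take $|\xi|=1$. With $s=|\eta|$, the left-hand side is
\[
(\lambda s^{p-2}-1)\,\xi\cdot\eta-\lambda s^p\leq\max\left\{s-\lambda s^{p-1},\ s\left(\lambda s^{p-2}(1-s)-1\right)\right\}.
\]
Writing $s=m_p\tau$, we get $s-\lambda s^{p-1}=m_p(\tau-\tau^{p-1})\leq m_p^2$. The second entry of the maximum is nonpositive, since by \eqref{gp}
\[
\max_{s\geq0}s^{p-2}(1-s)=\frac{(p-2)^{p-2}}{(p-1)^{p-1}}=\frac1\lambda .\qedhere
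\]
\end{proof}

\begin{lemma}\label{H2}
Let $\Psi(w)=\frac1p\|\Lambda w\|_p^p$, where $\Lambda:X\to L^p(\Omega;\mathbb R^k)$ is linear and bounded. Then $\mu=m_p^2$ is a Hardy constant for $\Psi$.
\end{lemma}

\begin{proof}
Put $\xi=\Lambda v$ and $\eta=\delta\Lambda y/t$. As $\Psi$ is differentiable, $\langle\zeta,w\rangle=\int_\Omega|\xi|^{p-2}\xi\cdot\Lambda w\,dx$. From $t\eta_t=\delta\xi-\eta$ and $\gamma+1-p=-p\delta$ we find
\[
\frac{d}{dt}\left(t^{\gamma+1}\|\eta\|_p^p\right)=p\delta\,t^\gamma\int_\Omega|\eta|^{p-2}\eta\cdot(\xi-\eta)\,dx .
\]
Since $\eta(1)=0$, the integral of the right-hand side over $(1,T)$ is nonnegative. Multiplying the inequality of Lemma \ref{point} by $t^\gamma$ and integrating, we therefore obtain
\[
-\int_1^Tt^\gamma\int_\Omega|\xi|^{p-2}\xi\cdot\eta\,dx\,dt\leq m_p^2\int_1^Tt^\gamma\|\xi\|_p^p\,dt ,
\]
which is \eqref{hardy}.
\end{proof}

The last lemma compares $\mathcal T$ with the functional
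\begin{equation}\label{K}
K(t)=K(t;u_0)=\inf_{b\in W_0^{1,p}(\Omega)}\left\{\|\nabla(u_0-b)\|_2^2+\frac{t^{1-p}}{p}\|\nabla b\|_p^p\right\}.
\end{equation}

\begin{lemma}\label{KT}
For every $u_0\in H_0^1(\Omega)$ and $t>0$,
\begin{equation}\label{KTi}
c\,\mathcal T(t)\leq K(t)\leq C\sum_{j=1}^\infty2^{-j(p-1)}\mathcal T(2^{-j}t).
\end{equation}
Consequently $K(t)\to0$ as $t\to\infty$. If $\omega$ is a rate of index $\alpha<p-1$, then $K=O(\omega)$ if and only if $\mathcal T=O(\omega)$.
\end{lemma}

\begin{proof}
Let $\ell=t^\nu$, so that $\ell^{2-p}=t^{1-p}$. At each point one of $|\nabla(u_0-b)|$, $|\nabla b|$ is at least $\frac12|\nabla u_0|$. Hence on $\{|\nabla u_0|>\ell\}$
\[
|\nabla u_0|^2\leq4|\nabla(u_0-b)|^2+2^p\ell^{2-p}|\nabla b|^p ,
\]
and the first inequality follows.

For the second one, extend $u_0$ by zero and let $h$ be the Hardy--Littlewood maximal function of $|\nabla u_0|$. We recall the Lipschitz truncation of \cite{AF,DMS}. Outside a null set,
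\[
|u_0(x)-u_0(x')|\leq C|x-x'|(h(x)+h(x')),\qquad |u_0(x)|\leq C\operatorname{dist}(x,\mathbb R^n\setminus\Omega)\,h(x);
\]
the latter is the pointwise Hardy inequality \cite{Haj}, valid in Lipschitz domains. So, up to a null set, $u_0$ is $C\ell$-Lipschitz on $\{h\leq\ell\}\cup(\mathbb R^n\setminus\Omega)$. Extending it from this set, we obtain $b\in W_0^{1,p}(\Omega)$ with $|\nabla b|\leq C\ell$ and $\nabla b=\nabla u_0$ a.e. on $\{h\leq\ell\}$. As $|\nabla u_0|\leq h$ a.e., this choice of $b$ gives
\[
K(t)\leq C\int_{\{h>\ell\}}h^2\,dx+\ell^{2-p}\int_{\{|\nabla u_0|\leq\ell\}}|\nabla u_0|^p\,dx .
\]
On $\{h>\ell\}$, the function $h$ is at most twice the maximal function of $|\nabla u_0|\chi_{\{|\nabla u_0|>\ell/2\}}$. By the maximal theorem in $L^2$ and the inequality $(t/2)^\nu\leq\ell/2$, the first term is at most $C\mathcal T(t/2)$. In the second term, the set $\{(2^{-j}t)^\nu<|\nabla u_0|\leq(2^{1-j}t)^\nu\}$, $j\geq1$, contributes at most $2^{(1-j)(p-1)}\mathcal T(2^{-j}t)$. This proves \eqref{KTi}. The other assertions follow from dominated convergence and \eqref{doub}.
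\end{proof}

\section{An abstract decay estimate}

Let $X\subset V\subset H$ with dense and continuous embeddings, where $V$ and $H$ are real Hilbert spaces, and identify $H$ with its dual. The norms of $V$ and $H$ are denoted by $\|\cdot\|$ and $|\cdot|$, the scalar product of $H$ by $(\cdot,\cdot)$, and the Riesz map of $V$ by $A:V\to V^*$. Let $X$ and $\Psi$ be as in Section 2, and suppose that
\begin{equation}\label{coer}
\Psi(w)\geq c_0|w|^p,\qquad w\in X,
\end{equation}
with $c_0>0$. We consider functions $u\in C([0,\infty);V)\cap C^1([0,\infty);H)$ with $u'\in L^p_{loc}([0,\infty);X)$ which satisfy
\begin{equation}\label{abs}
u''+Au+\zeta=\phi,\qquad \zeta(t)\in\partial\Psi(u'(t))\ \text{ a.e.},\qquad u(0)=u_0,
\end{equation}
where $\zeta\in L^{p'}_{loc}([0,\infty);X^*)$ and $\phi\in C([0,\infty);V^*)$. Put $N=|u'|^2+\|u\|^2$ and $D=\langle\zeta,u'\rangle$. We assume that there are a locally absolutely continuous function $E$ and constants $L,\sigma>0$ such that
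\begin{equation}\label{hyp}
E'=-D,\qquad N\leq LE,\qquad \|\phi\|_{V^*}\leq L\|u\|,\qquad N-\langle\phi,u\rangle\geq\sigma E .
\end{equation}
If $\phi=0$, these hold with $E=N/2$ and $L=\sigma=2$. In agreement with \eqref{K}, define
\[
K(t)=\inf_{b\in X}\left\{\|u_0-b\|^2+t\Psi(b/t)\right\}\leq\|u_0\|^2,\qquad t>0 .
\]

\begin{theorem}\label{absthm}
Assume \eqref{coer}--\eqref{hyp}, let $\mu$ be a Hardy constant for $\Psi$, and let
\begin{equation}\label{gam}
0<\gamma<\gamma_*:=\frac{\sigma(p-1)}{\sigma+p\mu}.
\end{equation}
Then for all $t\geq1$
\begin{equation}\label{est}
E(t)\leq Ct^{-\gamma}\Big(E(0)+\sum_{j\geq0,\ 2^j\leq t}2^{j\gamma}\big(K(\varepsilon2^j)+2^{-\frac{2j}{p-2}}\big)\Big).
\end{equation}
The constants $\varepsilon\in(0,1)$ and $C$ depend only on $p,\gamma,\mu,\sigma,L,c_0$ and the norm of the embedding $V\subset H$.
\end{theorem}

\begin{proof}
Condition \eqref{gam} gives $\gamma<p-1$ and $\gamma\mu/\delta<\sigma$, with $\delta$ as in \eqref{hardy}. Fix $\varepsilon\in(0,1)$ such that
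\begin{equation}\label{eps}
\gamma\left(\frac\mu\delta+2\varepsilon\right)\leq\sigma-2\varepsilon .
\end{equation}
In the proof we translate time by one, so that $u$ is defined on $[1,\infty)$ and $u(1)=u_0$. Set $y(t)=u(t)-u_0=\int_1^tu'(s)\,ds$ and
\[
t_j=2^j,\qquad k_j=K(\varepsilon t_j)+t_j^{-2/(p-2)},\qquad j\geq0 .
\]
By \eqref{psi}, $t\Psi(b/t)$ is nonincreasing in $t$. So we can write $u_0=a_j+b_j$, where $b_j\in X$ and
\begin{equation}\label{ab}
\|a_j\|^2+\varepsilon t\,\Psi\Big(\frac{b_j}{\varepsilon t}\Big)\leq k_j,\qquad t\geq t_j .
\end{equation}

On $[t_j,t_{j+1}]$ we use the multiplier $u-a_j=y+b_j$. It belongs to $W^{1,p}(t_j,t_{j+1};X)$, while $u'\in W^{1,p'}(t_j,t_{j+1};X^*)$. Hence $Q_j=(u',u-a_j)$ is absolutely continuous, and \eqref{abs} gives
\[
N-\langle\phi,u\rangle=2|u'|^2+\langle Au-\phi,a_j\rangle-\langle\zeta,b_j\rangle-\langle\zeta,y\rangle-Q_j' .
\]
We estimate the first three terms on the right. Since $D\geq c_0|u'|^p$, Young's inequality yields
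\[
2|u'|^2\leq CD^{2/p}\leq\varepsilon tD+Ct^{-2/(p-2)}\leq\varepsilon tD+Ck_j .
\]
By \eqref{hyp} and \eqref{ab},
\[
|\langle Au-\phi,a_j\rangle|\leq(1+L)\|u\|\,\|a_j\|\leq\varepsilon E+Ck_j .
\]
Taking $w=b_j/(\varepsilon t)$ in \eqref{sub} and using \eqref{ab}, we get $|\langle\zeta,b_j\rangle|\leq\varepsilon tD+k_j$. Together with the last condition in \eqref{hyp}, these estimates show that
\begin{equation}\label{loc}
(\sigma-\varepsilon)E\leq-\langle\zeta,y\rangle+2\varepsilon tD-Q_j'+Ck_j\quad\text{a.e. on }(t_j,t_{j+1}).
\end{equation}

Now let $T=t_J$ with $J\geq1$, and put
\[
I=\int_1^Tt^{\gamma-1}E\,dt,\qquad P=\int_1^Tt^\gamma D\,dt,\qquad \Sigma=E(1)+\sum_{j=0}^{J-1}t_j^\gamma k_j .
\]
The function $E$ is nonnegative and nonincreasing, so $|Q_j|\leq C(E(t_j)+k_j)$ on $[t_j,t_{j+1}]$. An integration by parts gives
\[
\left|\int_{t_j}^{t_{j+1}}t^{\gamma-1}Q_j'\,dt\right|\leq Ct_j^{\gamma-1}(E(t_j)+k_j).
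\]
For $1\leq j<J$ we also have
\[
t_j^{\gamma-1}E(t_j)\leq C2^{-j}\int_{t_{j-1}}^{t_j}t^{\gamma-1}E\,dt .
\]
We use this bound for $j\geq j_0$, where $j_0$ is large and independent of $J$, and the bound $E(t_j)\leq E(1)$ for $j<j_0$. The result is
\[
\sum_{j=0}^{J-1}\left|\int_{t_j}^{t_{j+1}}t^{\gamma-1}Q_j'\,dt\right|\leq\varepsilon I+C\Sigma .
\]
Multiply \eqref{loc} by $t^{\gamma-1}$, integrate, and sum over $j<J$. The function $y$ does not depend on $j$, so \eqref{hardy} applies on the whole interval $(1,T)$, and we obtain
\[
(\sigma-2\varepsilon)I\leq\left(\frac\mu\delta+2\varepsilon\right)P+C\Sigma .
\]
By \eqref{eps}, it follows that $\gamma I\leq P+C\Sigma$. On the other hand, $E'=-D$ gives
\[
T^\gamma E(T)+P=E(1)+\gamma I .
\]
Therefore $T^\gamma E(T)\leq C\Sigma$. Returning to the original time and using the monotonicity of $E$, we arrive at \eqref{est}.
\end{proof}

\begin{corollary}\label{cor}
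Suppose that a nonnegative function $E$ satisfies \eqref{est} for every $\gamma\in(0,\gamma_*)$.

$(i)$ If $K(t)\to0$ as $t\to\infty$, then $E(t)\to0$.

$(ii)$ Let $0<\alpha\leq2/(p-2)$, $\alpha<\gamma_*$, and let $\omega$ be a rate of index $\alpha$. If $K\leq R\omega$ on $(0,\infty)$, then
\[
E(t)\leq C\left(R+\frac{1+E(0)}{\omega(1)}\right)\omega(t),\qquad t\geq1 .
\]
\end{corollary}

\begin{proof}
Part $(i)$ is immediate. For $(ii)$, take $\gamma\in(\alpha,\gamma_*)$. If $1\leq2^j\leq t$, then by \eqref{doub}
\[
K(\varepsilon2^j)+2^{-\frac{2j}{p-2}}\leq\left(R\varepsilon^{-\alpha}+\frac1{\omega(1)}\right)\Big(\frac t{2^j}\Big)^\alpha\omega(t),\qquad t^{-\gamma}\leq\frac{\omega(t)}{\omega(1)} .
\]
We insert this into \eqref{est} and use $\sum_{2^j\leq t}(2^j/t)^{\gamma-\alpha}\leq C$.
\end{proof}

Our first application is to the problem
\begin{equation}\label{fric}
u_{tt}-\Delta u+g(u_t)=0
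\end{equation}
with conditions \eqref{data} and energy $E=\frac12\|u_t\|_2^2+\frac12\|\nabla u\|_2^2$. Let $\partial\Omega\in C^2$, and let $g$ be continuous and nondecreasing with $g(0)=0$. We recall the following facts (see \cite[Section 2]{HT}). Data in $C_0^\infty(\Omega)$ give strong solutions, for which $(u,u_t,u_{tt})$ is locally bounded in $H^2(\Omega)\times H_0^1(\Omega)\times L^2(\Omega)$. The solution map is a contraction in the energy norm, and weak solutions are obtained by extending it by continuity.

\begin{theorem}\label{thmfric}
Let $\partial\Omega\in C^2$. Let $g\in C(\mathbb R)$ be odd, and let $g(s)/s^{p-1}$ be nondecreasing on $(0,\infty)$ with a positive infimum. Put $G(s)=\int_0^sg(\tau)\,d\tau$ and suppose that $G(u_0)\in L^1(\Omega)$. Then the weak solution of \eqref{fric}, \eqref{data} satisfies $E(t)=O(t^{-\alpha})$ whenever
\[
0<\alpha\leq\frac2{p-2},\qquad \alpha<\frac{2(p-1)}{p+2}.
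\]
In particular, $E(t)=O(t^{-2/(p-2)})$ for $p>4$. If $g(s)=c|s|^{p-2}s$, the conclusion holds for all $\alpha$ satisfying \eqref{alpha}.
\end{theorem}

\begin{proof}
Take $H=L^2(\Omega)$, $X=V=H_0^1(\Omega)$ and $\Psi(w)=\int_\Omega G(w)\,dx$. The assumptions on $g$ give \eqref{psi} and \eqref{coer}. Strong solutions satisfy \eqref{abs} with $\zeta=g(u_t)$ and $\phi=0$. By Lemma \ref{H1} and Theorem \ref{absthm}, they satisfy \eqref{est} for $\gamma<2(p-1)/(p+2)$, with constants independent of the data. For the pure power we take instead $X=H_0^1(\Omega)\cap L^p(\Omega)$ and use Lemma \ref{H2}, which allows any $\gamma<\gamma_p$.

Being an infimum of continuous functions of $u_0\in V$, $K(t)$ is upper semicontinuous in $u_0$. Hence \eqref{est} passes to weak solutions. The choice $b=u_0$ gives $K(t)\leq t^{1-p}\Psi(u_0)$ for $t\geq1$, and Corollary \ref{cor} with $\omega(t)=t^{-\alpha}$ finishes the proof.
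\end{proof}

\section{Decay rates and their optimality}

We return to \eqref{eq} and first show that the condition on $\mathcal T$ is sufficient. In this section
\[
H=L^2(\Omega),\qquad V=H_0^1(\Omega),\qquad X=W_0^{1,p}(\Omega),\qquad \Psi(w)=\frac1p\|\nabla w\|_p^p .
\]
Then \eqref{coer} holds, and by Lemma \ref{H2} we may take $\mu=m_p^2$. Weak solutions satisfy \eqref{abs} with $\phi=f(u)$, and $E'=-D$ by \eqref{en}. Note that $\gamma_*=\gamma_p$ when $\sigma=2$.

\begin{theorem}\label{suff}
Under the assumptions of Theorem \ref{main}, $E(t)\to0$ as $t\to\infty$. If $\mathcal T=O(\omega)$, then $E=O(\omega)$.
\end{theorem}

\begin{proof}
By \eqref{well},
\begin{equation}\label{NE}
2E\geq(1-\kappa)N,\qquad N-\langle f(u),u\rangle\geq(1-\kappa)N .
\end{equation}
In particular $N$ is bounded. By \eqref{f} and the Sobolev embedding, for each $\tau>0$ there is $C_\tau$ such that for all $w\in V$
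\begin{equation}\label{small}
\|f(w)\|_{V^*}\leq\tau\|w\|+C_\tau\|w\|^{q-1},\qquad \left|\int_\Omega F(w)\,dx\right|\leq\tau\|w\|^2+C_\tau\|w\|^q .
\end{equation}
Thus $\|f(u)\|_{V^*}\leq C\|u\|$ and $E\leq CN$, so \eqref{hyp} holds with some $L,\sigma>0$. Lemma \ref{KT} and Corollary \ref{cor}$(i)$ show that $E(t)\to0$.

Since $\alpha<\gamma_p$, we can choose $\sigma<2$ so close to $2$ that $\alpha<\gamma_*$. As $N(t)\to0$, \eqref{small} shows that $2E-N$ and $\langle f(u),u\rangle$ are both $o(N)$. Hence \eqref{hyp} holds with this $\sigma$ on some interval $[t_0,\infty)$. The function $u(t_0)-u_0$ belongs to $W_0^{1,p}(\Omega)$, and adding it to $b$ in \eqref{K}, we find
\[
K(t;u(t_0))\leq2^{p-1}K(t;u_0)+Ct^{1-p}.
\]
If $\mathcal T=O(\omega)$, the right-hand side is $O(\omega)$, by Lemma \ref{KT} and the inequality $\alpha<p-1$. It remains to apply Theorem \ref{absthm} and Corollary \ref{cor}$(ii)$ to $u(t_0+\cdot)$ and to use \eqref{doub}.
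\end{proof}

Next we prove the converse and the lower bound.

\begin{theorem}\label{nec}
Under the assumptions of Theorem \ref{main}, let $E=O(\omega)$. Then $\mathcal T=O(\omega)$. If in addition $\mathcal T(t)\geq c\,\omega(t)$ for large $t$, then $E\asymp\omega$.
\end{theorem}

\begin{proof}
Take $b=u_0-u(t)=-\int_0^tu_t\,ds$ in \eqref{K}. By \eqref{NE}, $\|\nabla(u_0-b)\|_2^2\leq CE(t/2)$. By H\"older's inequality and \eqref{en},
\[
\|\nabla b\|_p\leq\sum_{j=1}^\infty\int_{2^{-j}t}^{2^{1-j}t}\|\nabla u_t\|_p\,ds\leq\sum_{j=1}^\infty(2^{-j}t)^{1/p'}E(2^{-j}t)^{1/p}.
\]
With \eqref{KTi}, this gives
\begin{equation}\label{conv}
\mathcal T(t)^{1/p}\leq C\sum_{j=1}^\infty2^{-j/p'}E(2^{-j}t)^{1/p}.
\end{equation}
By \eqref{doub}, the $j$-th term is at most $C2^{-j(p-1-\alpha)/p}\omega(t)^{1/p}$. Since $\alpha<p-1$, we get $\mathcal T=O(\omega)$.

Splitting the sum in \eqref{conv} at $j=J$, we also obtain
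\[
\mathcal T(t)^{1/p}\leq CE(2^{-J}t)^{1/p}+C2^{-J(p-1-\alpha)/p}\omega(t)^{1/p},
\]
with $C$ independent of $J$. If $\mathcal T(t)\geq c\,\omega(t)$, the last term can be absorbed by fixing $J$ large. Then $E(2^{-J}t)\geq c'\omega(t)\geq c'2^{-J\alpha}\omega(2^{-J}t)$ for large $t$, with $c'>0$.
\end{proof}

\begin{remark}\label{rem:weak}
Let $r=2+\alpha/\nu$. The relation $\mathcal T(t)=O(t^{-\alpha})$ says that $\int_{\{|\nabla u_0|>\ell\}}|\nabla u_0|^2dx=O(\ell^{2-r})$ as $\ell\to\infty$. By Chebyshev's inequality and the layer cake formula, this is equivalent to $\nabla u_0\in L^{r,\infty}(\Omega)$. Also, $\alpha<p-1$ means that $r<p$, and $\alpha=2/(p-2)$ corresponds to $r=2p/(p-1)$. If $|\nabla u_0|$ is comparable to $|x-x_0|^{-n/r}$ near a point $x_0\in\Omega$ and bounded elsewhere, then $\mathcal T(t)\asymp t^{-\alpha}$. So for $f=0$ every exponent in \eqref{alpha} is the exact decay exponent of some solution.
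\end{remark}

Finally, we bound the decay from below for data in $W_0^{1,p}(\Omega)$. The first bound uses the familiar comparison with an undamped eigenmode; see, for instance, \cite{Li} for frictional damping.

\begin{theorem}\label{low}
Let $f=0$ and $\partial\Omega\in C^2$. Then $\mathcal E(t)\geq ct^{-2/(p-2)}$ and $\mathcal E(t)\geq ct^{1-p}$ for large $t$. Moreover, for $u_1=0$ and all $u_0$ in a residual subset of $W_0^{1,p}(\Omega)$, we have $\limsup_{t\to\infty}t^\beta E(t)=\infty$ for every $\beta>p-1$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a Dirichlet eigenfunction, $-\Delta\varphi=\lambda_1\varphi$. By elliptic regularity it lies in $W_0^{1,p}(\Omega)$, and we normalize it by $\|\nabla\varphi\|_p=1$. For $0<a\leq1$ let $u$ be the solution with data $(a\varphi,0)$, and put $w=a\cos(\sqrt{\lambda_1}\,t)\varphi$ and $z=u-w$. By Young's inequality,
\[
\frac12\frac d{dt}\left(\|z_t\|_2^2+\|\nabla z\|_2^2\right)=-\int_\Omega|\nabla u_t|^{p-2}\nabla u_t\cdot(\nabla u_t-\nabla w_t)\,dx\leq\|\nabla w_t\|_p^p\leq Ca^p .
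\]
So the energy of $z$ at time $t$ is at most $Ca^pt$, while that of $w$ equals $\frac12a^2\|\nabla\varphi\|_2^2$. Given $t\geq1$, choose $a=c_1t^{-1/(p-2)}$ with $c_1$ small. Then $E(t)\geq ca^2$, which is the first bound.

Now let $\tilde u$ be the solution with data $(\tilde u_0,0)$, where $\tilde u_0\in W_0^{1,p}(\Omega)$, and fix $R>0$. For a ball $B=B(x_0,\rho)\subset\Omega$ put
\[
\psi(x)=R|B|^{-1/p}(\rho-|x-x_0|)_+ .
\]
Then $\|\nabla\psi\|_p=R$ and $\|\nabla\psi\|_2=R|B|^{\frac12-\frac1p}$. Given a large $t$, choose $\rho$ so that
\[
2^{p-3}t^{p-1}\|\nabla\psi\|_2^2=(R/2)^p .
\]
Let $u$ be the solution with data $(\tilde u_0+\psi,0)$, and let $z=u-\tilde u$. By H\"older's inequality and \eqref{diff},
\[
\|\nabla(z(t)-\psi)\|_p^p\leq t^{p-1}\int_0^t\|\nabla z_t\|_p^p\,ds\leq(R/2)^p .
\]
Hence $\|\nabla(z(t)-\psi)\|_{L^2(B)}\leq\frac R2|B|^{\frac12-\frac1p}=\frac12\|\nabla\psi\|_2$, and so
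\begin{equation}\label{spike}
\|\nabla u(t)-\nabla\tilde u(t)\|_2^2\geq\frac14\|\nabla\psi\|_2^2=cR^pt^{1-p}.
\end{equation}
For $\tilde u_0=0$ and $R=1$ this is the second bound.

For $k\in\mathbb N$, let $\mathcal F_k$ be the set of $u_0\in W_0^{1,p}(\Omega)$ such that the solution with data $(u_0,0)$ satisfies $E(t)\leq kt^{1-p-1/k}$ for all $t\geq1$. It is closed by \eqref{diff}. If it contained a closed ball with centre $\tilde u_0$ and radius $R$, then \eqref{spike} would give $cR^pt^{1-p}\leq8kt^{1-p-1/k}$ for all large $t$, which is impossible. So the complement of $\bigcup_k\mathcal F_k$ is residual, and its elements have the required property.
\end{proof}

Theorems \ref{suff} and \ref{nec}, with Remarks \ref{rem:num} and \ref{rem:weak}, prove Theorem \ref{main}. For the data in Theorem \ref{opt} we have $E(0)\leq C$, and the choices $b=0$ and $b=u_0$ in \eqref{K} give $K(t)\leq C\min\{1,t^{1-p}\}\leq Ct^{-\alpha}$. The upper bound for $\mathcal E$ then follows from Theorem \ref{absthm} with $L=\sigma=2$ and Corollary \ref{cor}$(ii)$. Theorem \ref{low} and Baire's theorem complete the proof of Theorem \ref{opt}.

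\end{document}
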